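\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the unimodality of the crank of partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Write $M(m,n)$ for the number of partitions of $n$ whose crank is $m$. Ji and Zang proved that $M(m,n)\ge M(m+1,n)$ for $n\ge44$ and $0\le m\le n-2$, so that $\{M(m,n)\}_{|m|\le n-1}$ is unimodal for $n\ge 44$. We give a short proof over this whole range, with no asymptotic estimates and no machine computation. A recurrence of Zhou expands the generating function of $M(m,n)-M(m+1,n)$ as a series of rational functions. We arrange the expansion so that at most four summands need attention for each $m$. One injection handles them for all $m\ge3$, and for $m\le 2$ they can be written down explicitly. The same injection yields Ji and Zang's other inequality, $M(m,n)\ge M(m,n-1)$ for $n\ge14$ and $0\le m\le n-2$.

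\medskip
\noindent{\bf Keywords:} partition, crank, unimodality, $q$-series, injection

\noindent{\bf 2020 Mathematics Subject Classification:} 11P81, 05A17, 05A20

\section{Introduction}

The rank and the crank arose from the search for combinatorial explanations of Ramanujan's partition congruences. Dyson \cite{Dyson} proposed the rank, the largest part minus the number of parts, for the moduli $5$ and $7$, and predicted a second statistic for the modulus $11$. Andrews and Garvan \cite{AG} found it. If a partition has $\omega$ ones, its crank is its largest part when $\omega=0$, and is the number of parts exceeding $\omega$, minus $\omega$, when $\omega>0$.

For $n\ge2$, let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ of rank $m$ and of crank $m$, respectively. Put $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$. The generating function obtained in \cite{AG} is
\begin{equation}\label{product}
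\sum_{n\ge0}\sum_{m\in\mathbb Z}M(m,n)z^mq^n=\frac{(q;q)_\infty}{(zq;q)_\infty(q/z;q)_\infty},
\end{equation}
which also serves as the definition of $M(m,n)$ for $n\le1$.

Chan and Mao \cite{CM} studied the monotonicity of the rank in both variables. They showed in particular that $N(m,n)\ge N(m+2,n)$ for $m,n\ge0$, and asked for analogues for the crank. Kim, Kim and Seo \cite{KKS} obtained $M(m,n)>M(m+1,n)$ for fixed $m\ge0$ and large $n$. Ji and Zang \cite[Theorems 1.6 and 1.7]{JZ} then proved two inequalities that are uniform in $m$. The second is their main theorem, stated here with the index $m$ shifted by one.

\begin{thm}[Ji and Zang]\label{thm-n}
If $n\ge14$ and $0\le m\le n-2$, then $M(m,n)\ge M(m,n-1)$.
\end{thm}

\begin{thm}[Ji and Zang]\label{thm-m}
If $n\ge44$ and $0\le m\le n-2$, then $M(m,n)\ge M(m+1,n)$.
\end{thm}

Since \eqref{product} is invariant under $z\mapsto1/z$, Theorem~\ref{thm-m} has the following consequence.

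\begin{cor}[Ji and Zang]
For every $n\ge44$, the sequence $\{M(m,n)\}_{|m|\le n-1}$ is unimodal, with its peak at $m=0$.
\end{cor}

The bound $44$ cannot be lowered, because $M(0,43)<M(1,43)$; see \cite[Section 1]{JZ}.

The proof of Theorem~\ref{thm-m} in \cite{JZ} rests on monotonicity theorems for two families of restricted partition functions, a long sequence of series rearrangements, and numerical checks reaching $n=105$. The log-concavity conjectures posed there have recently been proved by Mao, Shi and Zhu \cite{MSZ} and by Mao and Shi \cite{MS}. Log-concavity offers another route to unimodality \cite[Section 11]{JZ}. However, both proofs need explicit analytic estimates and computer verification for thousands of values of $n$, and \cite{MS} uses Theorem~\ref{thm-m}.

The work closest to ours is that of Zhou \cite{Zhou} on concave compositions. The recurrence in Lemma~\ref{lem-rec} below is a case of his Proposition 2.1. Identity \eqref{level4} is, up to a factor $(q;q)_\infty$, the case $c=1$ of his Proposition 3.2. In \cite[Section 5]{Zhou} he applies his method to the crank and suggests that it may give another proof of Theorem~\ref{thm-m}, a task he leaves to the reader. The obstacle is that the summands of \eqref{level4} do not all have nonnegative coefficients.

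In this paper we deal with these negative terms and obtain short proofs of Theorems~\ref{thm-n} and~\ref{thm-m}. The main steps are the injection in Lemma~\ref{lem-X} and the polynomial identity \eqref{ek-split}. We assume only \eqref{product} and the $q$-binomial theorem. The identities borrowed from earlier work take a few lines each, and we prove them.

Section~\ref{sec-outline} fixes notation and describes the method. Section~\ref{sec-X} contains the injection, from which Theorem~\ref{thm-n} is deduced in Section~\ref{sec-n}. Section~\ref{sec-gf} expands the generating function of $M(m,n)-M(m+1,n)$. Theorem~\ref{thm-m} is proved for $m\ge1$ in Section~\ref{sec-pos} and for $m=0$ in Section~\ref{sec-zero}.

\section{The outline of the proofs}\label{sec-outline}

We write $[q^s]A$ for the coefficient of $q^s$ in a power series $A$, and $A\succeq B$ if $A-B$ has nonnegative coefficients. Set
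\[
P_r=\frac{1-q}{(q;q)_r}\quad(r\ge0),\qquad Q_r=(1-q^2)P_r\quad(r\ge2).
\]
Thus $P_0=1-q$ and $P_1=Q_2=1$. For $r\ge2$, the number $p_r(s)=[q^s]P_r$ counts partitions of $s$ with parts in $\{2,\dots,r\}$, and $Q_r$ enumerates those with no part $2$. With $P_{-1}=0$, we have
\begin{equation}\label{Prec}
P_r=P_{r-1}+q^rP_r\qquad(r\ge0).
\end{equation}
Most of our inequalities come from cancelling factors of a denominator:
\begin{equation}\label{cancel}
P_r\prod_{i\in I}(1-q^i)\succeq1\qquad\text{for $r\ge1$ and $I\subseteq\{2,\dots,r\}$}.
\end{equation}
We shall also use
\begin{equation}\label{P3}
P_3=\frac{1+q^3}{(1-q^2)(1-q^6)},\qquad (1-q)P_3=\frac{1-q+q^2}{1-q^6}.
\end{equation}
In a partition of $s$ into twos and threes, the number of threes can be any integer in $[0,s/3]$ with the parity of $s$. Hence
\begin{equation}\label{p3}
p_3(s)\ge\max\{1,\lfloor s/6\rfloor\}\qquad(s\ge2).
\end{equation}

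Both theorems will be read off from the series
\[
F_{m,j}=\sum_{k\ge0}q^{k(k+m+j)}P_kP_{k+m}\qquad(m,j\ge0).
\]
They are linked to the crank by a formula of Garvan, which is also the starting point of Ji and Zang \cite[Theorem 2.1]{JZ}.

\begin{lem}[Garvan]\label{lem-G}
For $m\ge0$, we have $(1-q)\sum_{n\ge0}M(m,n)q^n=q^mF_{m,2}$.
\end{lem}

\begin{proof}
The $q$-binomial theorem \cite[Theorem 2.1]{Andrews} states that
\[
\sum_{k\ge0}\frac{(v;q)_k}{(q;q)_k}u^k=\frac{(uv;q)_\infty}{(u;q)_\infty}.
\]
Using its case $v=0$ to sum over $\ell$, and then the general case, we get
\[
\sum_{k,\ell\ge0}\frac{q^{k\ell}u^kv^\ell}{(q;q)_k(q;q)_\ell}
=\sum_{k\ge0}\frac{u^k}{(q;q)_k(vq^k;q)_\infty}
=\frac{(uv;q)_\infty}{(u;q)_\infty(v;q)_\infty}.
\]
Take $u=q/z$ and $v=zq$, and multiply by $(1-q)^2$. The right side becomes $1-q$ times \eqref{product}. On the left, the coefficient of $z^m$ comes from $\ell=k+m$ and equals $q^mF_{m,2}$.
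\end{proof}

Only the summand $k=0$ of $F_{m,2}$ can have negative coefficients, and Theorem~\ref{thm-n} follows once this summand is controlled. For Theorem~\ref{thm-m} we must consider $F_{m,2}-qF_{m+1,2}$. We rewrite it as a polynomial combination of $F_{m,j}$ and $F_{m+1,j}$, raising $j$ until \eqref{cancel} disposes of all but the first few summands. The value $j=4$ works for $m=1$ and $m\ge3$, and $j=5$ works for $m=0$ and $m=2$.

\section{An inequality for the generating function of $p_r(n)$}\label{sec-X}

For $m\ge3$, define
\begin{equation}\label{X}
X_m=(1-q+q^{m+1})P_m-q^{m+1}(1+q)Q_m-q^{2m+3}Q_{m+1}.
\end{equation}
This series will be a lower bound for the initial summands in both theorems.

\begin{lem}\label{lem-X}
For $m\ge3$,
\[
X_m\succeq\frac{q^{20}}{1-q}-q-q^{m+2}-\frac{q^{m+1}}{1-q^m}.
\]
\end{lem}

\begin{proof}
Since $(1-q+q^{j+1})-(1-q+q^j)(1-q^j)=q^{2j}$, telescoping gives
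\begin{equation}\label{tele}
(1-q+q^{m+1})P_m=\sum_{j=0}^mq^{2j}P_j=\frac1{1-q^2}-q+\sum_{j=3}^m\frac{q^{2j}Q_j}{1-q^2}.
\end{equation}
(An equivalent identity appears in \cite[Lemma 3.4]{JZ}.) Sorting partitions by their largest part gives $Q_r=1+\sum_{j=3}^rq^jQ_j$. So the three series subtracted in \eqref{X} are
\begin{gather*}
q^{m+1}Q_m=\frac{q^{m+1}}{1-q^m}\Bigl(1+\sum_{j=3}^{m-1}q^jQ_j\Bigr),\qquad
q^{m+2}Q_m=q^{m+2}\Bigl(1+\sum_{j=3}^{m}q^jQ_j\Bigr),\\
q^{2m+3}Q_{m+1}=\frac{q^{2m+3}}{1-q^{m+1}}Q_m.
\end{gather*}
Collecting the multiples of each $Q_j$, we obtain
\begin{equation}\label{Xsplit}
X_m=\frac1{1-q^2}-q-q^{m+2}-\frac{q^{m+1}}{1-q^m}+\sum_{j=3}^mY_j,
\end{equation}
where
\[
Y_j=q^{2j}Q_j\Bigl(\frac1{1-q^2}-\sum_{w\in W_j}q^w\Bigr)
\]
and
\begin{align*}
W_j&=\{i,\ i+1,\ i+m,\ i+2m,\ i+3m,\dots\}\quad\text{with $i=m+1-j$, for $3\le j<m$},\\
W_m&=\{2,\ 3,\ 3+(m+1),\ 3+2(m+1),\dots\}.
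\end{align*}

Every $w\in W_j$ is at least $2$. Put $w^*=w$ if $w$ is even and $w^*=w-3$ if $w$ is odd. Then $w^*$ is a nonnegative even integer, and $q^{w^*}Q_j\succeq q^wQ_j$ because $(1-q^3)Q_j\succeq0$.

The map $w\mapsto w^*$ is injective on $W_j$. Indeed, a collision requires an even $w$ such that $w$ and $w+3$ both lie in $W_j$. The successive gaps in $W_m$ are $1,m+1,m+1,\dots$, so no two of its elements differ by $3$. If $j<m$, then $m\ge4$ and the gaps are $1,m-1,m,m,\dots$. A difference of $3$ then occurs only for $m=4$, $j=3$ and the pair $\{3,6\}$, whose smaller member is odd.

It follows that
\[
Y_j\succeq q^{2j}Q_j\sum_{e\in E_j}q^e\succeq0,
\]
where $E_j$ is the set of nonnegative even integers outside the image of $W_j$.

If $m=3$, then $W_3=\{2,3,7,11,\dots\}$ and $E_3=\{6,10,14,\dots\}$, so $Y_3\succeq q^{12}Q_4$. If $m\ge4$, the fourth smallest element of $W_4$ is at least $12$, so $E_4$ contains one of $0,2,4,6$. In both cases $\sum_jY_j\succeq q^dQ_4$ for some $d\le14$. Every integer from $6$ on is a sum of threes and fours, so $\sum_jY_j\succeq q^{20}/(1-q)$. The lemma now follows from \eqref{Xsplit}.
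\end{proof}

\section{On $M(m,n)\ge M(m,n-1)$}\label{sec-n}

This section is not needed for Theorem~\ref{thm-m}.

\begin{proof}[Proof of Theorem~\ref{thm-n}]
Put $s=n-m$, so that $s\ge2$ and $s+m\ge14$. By Lemma~\ref{lem-G}, we must show that $[q^s]F_{m,2}\ge0$. Keeping two summands gives
\[
F_{m,2}\succeq(1-q)P_m+q^{m+3}P_{m+1}.
\]
For $m\le1$, the first term is a polynomial of degree at most $2$, while $s\ge13$. For $m=2,3$, its coefficients are at least $-1$, and the second term contributes at least $p_3(s-m-3)\ge1$.

Let $m\ge4$. Since $P_{m+1}\succeq P_m$,
\[
F_{m,2}\succeq(1-q+q^{m+1})P_m-q^{m+1}Q_m=X_m+q^{m+2}Q_{m+1}.
\]
Here $Q_{m+1}\succeq Q_5\succeq1+q^3/(1-q)$ and $2m+1\ge m+5$. Lemma~\ref{lem-X} therefore gives $F_{m,2}\succeq-q-q^{m+1}$, which leaves only $s=m+1$. In that case $m\ge7$, and the term $j=3$ of \eqref{tele} shows that $[q^{m+1}]F_{m,2}\ge p_3(m-5)-1\ge0$.
\end{proof}

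\section{The generating function of $M(m,n)-M(m+1,n)$}\label{sec-gf}

For $m\ge0$, let
\[
D_m=q^{-m}\sum_{n\ge0}\bigl(M(m,n)-M(m+1,n)\bigr)q^n.
\]
With $s=n-m$, Theorem~\ref{thm-m} is the assertion that
\begin{equation}\label{goal}
[q^s]D_m\ge0\qquad\text{whenever $s\ge2$ and $s+m\ge44$}.
\end{equation}

\begin{lem}[Zhou]\label{lem-rec}
For $m,j\ge0$ and any polynomials $A$ and $B$ in $q$,
\[
AF_{m,j}+BF_{m+1,j}=(A+B)F_{m,j+1}+q^{m+1}(q^jA+B)F_{m+1,j+1}.
\]
\end{lem}

\begin{proof}
Apply \eqref{Prec} to the factor $P_k$ in $F_{m,j}$, and replace $k$ by $k+1$ in the sum containing $P_{k-1}$. This gives $F_{m,j}=F_{m,j+1}+q^{m+j+1}F_{m+1,j+1}$. Applying \eqref{Prec} to the factor $P_{k+m+1}$ in $F_{m+1,j}$ gives $F_{m+1,j}=F_{m,j+1}+q^{m+1}F_{m+1,j+1}$.
\end{proof}

By Lemmas~\ref{lem-G} and~\ref{lem-rec},
\[
(1-q)D_m=F_{m,2}-qF_{m+1,2}=(1-q)\bigl(F_{m,3}-q^{m+2}F_{m+1,3}\bigr).
\]
Cancelling $1-q$ and using Lemma~\ref{lem-rec} again, we find that for all $m\ge0$,
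\begin{equation}\label{level4}
D_m=(1-q^{m+2})F_{m,4}+q^{m+4}(1-q^{m-1})F_{m+1,4}.
\end{equation}

\section{On $M(m,n)\ge M(m+1,n)$ when $m\ge1$}\label{sec-pos}

\begin{proof}[Proof of Theorem~\ref{thm-m} for $m=1$]
The second term of \eqref{level4} vanishes, so
\[
D_1=(1-q)(1-q^3)+\frac{q^6-q^9}{1-q^2}+\sum_{k\ge2}q^{k(k+5)}(1-q^3)P_kP_{k+1}.
\]
By \eqref{cancel}, every summand with $k\ge2$ is $\succeq0$, and the one with $k=3$ is $\succeq q^{24}P_3$. Hence $[q^s]D_1\ge p_3(s-24)-1\ge0$ for $s\ge26$, which covers \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-m} for $m=2$]
Applying Lemma~\ref{lem-rec} to \eqref{level4} gives
\[
D_2=\alpha\sum_{k\ge0}q^{k(k+7)}P_kP_{k+2}+\beta\sum_{k\ge0}q^{k(k+8)}P_kP_{k+3},
\]
where
\begin{align*}
\alpha&=1-q^4+q^6-q^7=(1-q^2)+q^2(1-q^2)^2+q^4(1-q^3),\\
\beta&=q^7+q^9-q^{10}-q^{11}=q^7(1-q^3)+q^9(1-q^2).
\end{align*}
By \eqref{cancel}, we have $\alpha P_kP_{k+2}\succeq P_{k+2}$ for $k\ge2$ and $\beta P_kP_{k+3}\succeq0$ for $k\ge1$. The three remaining summands add up to
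\begin{multline*}
(1-q)\alpha P_2+q^8\alpha P_3+(1-q)\beta P_3\\
=(1-q^3-q^4+q^6+q^7+q^8+q^9+q^{10}+q^{14})(1-q)P_3.
\end{multline*}
By \eqref{P3}, the coefficients of $(1-q)P_3$ lie in $\{0,\pm1\}$, so those of this product are at least $-9$. Thus $[q^s]D_2\ge p_4(s-18)-9$. For $s\ge42$, the bound \eqref{p3} gives
\[
p_4(s-18)\ge p_3(s-18)+p_3(s-22)+p_3(s-26)\ge4+3+2=9,
\]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-m} for $m\ge3$]
By \eqref{cancel}, the summands with $k\ge2$ in the first term of \eqref{level4} are $\succeq0$, and so are those with $k\ge1$ in the second. Discarding them leaves
\begin{align*}
D_m&\succeq(1-q)(1-q^{m+2})P_m+q^{m+4}\bigl(q(1-q^{m+2})+(1-q)(1-q^{m-1})\bigr)P_{m+1}\\
&=(1-q)(1-q^{m+2})P_m+q^{m+4}\bigl((1-q^{m+1})-q^{m-1}(1-q^2)+q^m(1-q^3)\bigr)P_{m+1}\\
&\succeq(1-q-q^{m+2}+q^{m+3}+q^{m+4})P_m-q^{2m+3}Q_{m+1}\\
&=X_m.
\end{align*}
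The exponents $1,m+1,m+2,2m+1,3m+1,\dots$ of the negative terms in Lemma~\ref{lem-X} are distinct. So if $s\ge2$ and $[q^s]D_m<0$, then $m+1\le s\le19$. This forces $s+m\le37$, and \eqref{goal} follows.
\end{proof}

\section{On $M(0,n)\ge M(1,n)$}\label{sec-zero}

For $m=0$, identity \eqref{level4} and Lemma~\ref{lem-rec} give
\[
D_0=(1-q^2-q^3+q^4)F_{0,5}-(q^4-2q^5+q^7)F_{1,5}.
\]
We merge the two sums by writing $P_k^2=(1-q^{k+1})P_kP_{k+1}$. The result is $D_0=\sum_{k\ge0}T_k$, where
\begin{equation}\label{Tk}
T_k=q^{k(k+5)}c_kP_kP_{k+1},\qquad c_k=1-q^2-q^3+q^4-q^{k+1}(1-q^2)(1-q^4).
\end{equation}
Since $(1-q^2-q^3+q^4)(1+q^3)=(1-q^2)(1+q^4-q^5)$, it follows from \eqref{P3} that
\begin{equation}\label{ek}
c_kP_3=\frac{e_k}{1-q^6},\qquad e_k=1+q^4-q^5-q^{k+1}(1+q^3)(1-q^4).
\end{equation}

\begin{lem}\label{lem-tail}
For $k\ge4$, we have $T_k\succeq0$.
\end{lem}

\begin{proof}
As $P_k=P_3/(q^4;q)_{k-3}$, it suffices by \eqref{ek} to show that $e_kP_{k+1}\succeq0$. Expanding both sides shows that
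\begin{equation}\label{ek-split}
e_k=(1-q^5)(1-q^{k+1})+q^4(1-q^{k-2})+q^{k+2}(1-q^2)(1-q^4)+q^{k+5}.
\end{equation}
Write $1-q^5=(1-q^2)+q^2(1-q^3)$. Then $e_k$ is a sum of five terms, each a power of $q$ times a product of distinct factors $1-q^i$ with $2\le i\le k+1$. Now apply \eqref{cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-m} for $m=0$]
Let $n\ge44$. By Lemma~\ref{lem-tail}, it is enough to prove that $[q^n](T_0+T_1+T_2+T_3)\ge0$. By \eqref{Tk}, $T_0$ is a polynomial of degree $8$, and
\[
T_1=q^6-q^8+q^{12}+\frac{q^{10}-q^9}{1-q^2}.
\]
So $[q^n](T_0+T_1)=(-1)^n$. Separating even and odd powers in \eqref{ek}, we get
\begin{align*}
e_2&=(1-q^6+q^4+q^{10})-q^3-q^5(1-q^2),\\
(1+q^3)e_3&=(1-q^{10}+q^{14})+q^3(1-q^2)(1-q^4)(1-q^6)+q^{11}(1-q^2+q^4).
\end{align*}
Together with \eqref{P3} and $(1-q^2+q^4)(1+q^2)=1+q^6$, these give
\begin{align*}
T_2&=\frac{q^{14}(1-q^6+q^4+q^{10})}{(1-q^2)(1-q^6)}-\frac{q^{17}}{(1-q^2)(1-q^6)}-\frac{q^{19}}{1-q^6},\\
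T_3&=\frac{q^{24}(1-q^{10}+q^{14})}{(1-q^2)(1-q^4)(1-q^6)^2}+\frac{q^{27}}{1-q^6}+\frac{q^{35}(1+q^6)}{(1-q^4)^2(1-q^6)^2}.
\end{align*}
In each line the first fraction is the even part. It is $\succeq0$, because $(1-q^6)/(1-q^2)\succeq0$ and $(1-q^{10})/(1-q^2)\succeq0$. This settles the case of even $n$.

For odd $n$, write $n=35+2t$ with $t\ge5$. Then $[q^n](T_0+T_1+T_2)=-h(t)$, where
\[
h(t)=\begin{cases}6+\lfloor t/3\rfloor,&t\equiv1\pmod3,\\ 5+\lfloor t/3\rfloor,&\text{otherwise}.\end{cases}
\]
The last fraction in $T_3$ shows that $[q^n]T_3\ge g(t)$, where
\[
g(t)=\sum_{\substack{a,b\ge0\\2a+3b=t}}(a+1)(2b+1).
\]
We finish by checking that $h(t)\le t+1\le g(t)$ for $t\ge5$.

For the first inequality, $h(5)=6$, $h(6)=7$, and $h(t)\le5+(t+2)/3\le t+1$ when $t\ge7$. For the second, $g(6)=4+5=9$, and every other $t\ge5$ can be written as $2a+3b$ with $a,b\ge1$. For such a pair $2ab\ge a+b$, so
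\[
g(t)\ge(a+1)(2b+1)\ge2a+3b+1=t+1.
\]
Hence $M(0,n)\ge M(1,n)$ for all $n\ge44$, which was the last case of Theorem~\ref{thm-m}.
\end{proof}

\end{document}
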